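# Environment Threads as Procedure Calls: Short Proofs for Parameterized Safety under Release-Acquire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godbole, Krishna and Meyer determined the complexity of safety verification under release-acquire (RA) for systems with unboundedly many identical environment threads that do not use compare-and-swap. The problem is PSPACE-complete when the remaining, distinguished threads are loop-free, and NEXPTIME-complete when one of them is unrestricted. We give a short proof of both results. It rests on a semantics in which views may grow spontaneously and a load from the environment is a call to a fresh thread. Calls need only nest to polynomial depth, so the PSPACE algorithm is a plain recursion. One pumping argument gives the NEXPTIME bound, and one gadget serves both lower bounds.

## 1 Introduction

Release-acquire is the fragment of the C++11 memory model in which all stores release and all loads acquire. Operationally, its memory is a growing set of timestamped messages. Each thread holds a *view* that says which messages it may no longer read. Timestamps make even finite programs infinite-state, and parameterized systems add a second source of infinity, the number of threads.

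**Problem Statement.** A system $\mathsf{env}\parallel\mathsf{dis}_1\parallel\dots\parallel\mathsf{dis}_n$ has $n$ *distinguished* threads and arbitrarily many *environment* threads that share one program. *Safety verification* asks whether some run violates an assertion. Following [6], we write $\mathsf{acyc}$ for loop-free programs and $\mathsf{nocas}$ for programs without compare-and-swap (CAS).

**Why These Classes.** Without restrictions on the distinguished threads the problem is undecidable [1], even in the absence of CAS [3]. It is also undecidable if the environment may use CAS [6]. The main result of Godbole, Krishna and Meyer identifies two decidable classes.

**Theorem 1** ([6]).

1. *Safety verification for $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1(\mathsf{acyc})\parallel\dots\parallel\mathsf{dis}_n(\mathsf{acyc})$ is PSPACE-complete. It is hard already for $\mathsf{env}(\mathsf{nocas},\mathsf{acyc})$, without registers and with 1 as the only stored value.*
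2. *With one more distinguished thread, an unrestricted leader $\mathsf{ldr}$, it is NEXPTIME-complete. It is hard already for $\mathsf{env}(\mathsf{nocas},\mathsf{acyc})\parallel\mathsf{ldr}(\mathsf{nocas})$, without registers.*

**Contributions.** We give a simpler proof of all of Theorem 1. The only results we import are Savitch's theorem and the hardness of QBF and DQBF.

*A semantics with calls.* The proof in [6] duplicates whole computations, using lemmas on timestamp lifting, superposition and infinite supply. We start a fresh environment thread whenever a value is needed, and one formula assigns its timestamps (Section 3). As in [6], the resulting semantics is exact for arbitrary distinguished threads.

*Loop-free setting.* The original proof encodes the system in Datalog with a cache, bounds the cache by compacting dependency graphs, and translates to linear Datalog. We replace these steps by one observation about smallest derivations (Section 4). Since our views are only upper bounds, a derivation can be pruned without recomputing any of them.

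*Leader setting.* The same observation shows that few timestamps matter to anyone but the leader. Between them, the leader's run can be shortened (Section 5).

*Lower bounds.* We keep the encodings of [6], but prove a single lemma for both reductions (Sections 6 and 7). Reducing from DQBF removes the need to evaluate circuits.

**Related Work.** The closest work is [6], whose PSPACE result also appeared in [8]. Our comparisons refer to [6], and we owe it several ideas:

- merging consecutive environment timestamps;
- bypassing a repeated variable-value pair;
- recording which of its own messages the leader can read;
- storing truth values in views, and the table encoding of Section 7.

*Other consistency models.* Safety is decidable under strong release-acquire [9]. For CAS-free parameterized programs under TSO it is PSPACE-complete [2].

*Proof techniques.* Supplying values by copies of a thread, and attending only to the first supply of each value, go back to the copycat arguments for leader-contributor systems [5]. Rational timestamps are used in [7], and spontaneously advancing views in [4].

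## 2 The Release-Acquire Semantics

### 2.1 Programs

Threads run nondeterministic while-programs with local registers and a set $\mathsf{Var}$ of shared variables. As in the complexity bounds of [6], the data domain $\mathsf{Dom}\supseteq\{0,1\}$ is finite and $|\mathsf{Dom}|$ counts towards the input size $N$. Expressions can be evaluated in polynomial time. *Exponential* means at most $2^{\mathrm{poly}(N)}$.

We regard a program as a transition system on *local states*, which are pairs of a program point and a register valuation. Transitions carry the labels
$$\varepsilon,\qquad \mathsf{ld}(x,d),\qquad \mathsf{st}(x,d),\qquad \mathsf{cas}(x,d,d').$$
Local states have polynomial size, and transitions can be recognized in polynomial time. Paths of loop-free programs have polynomial length. A *violation* occurs when a thread enters a failure state by executing $\mathsf{assert\ false}$.

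### 2.2 Runs

A *view* is a map $v:\mathsf{Var}\to\mathbb N$. Views are ordered pointwise, with join $\sqcup$. A *message* is a triple $(x,d,w)$ of a variable, a value and a view, and its *timestamp* is $w(x)$. Initially, every thread has the view $\mathbf 0$ and the memory consists of the messages $(x,0,\mathbf 0)$.

A thread with view $v$ takes a transition as follows.

- For $\varepsilon$, view and memory stay unchanged.
- For $\mathsf{ld}(x,d)$, it picks a message $(x,d,w)$ with $v(x)\le w(x)$. Its view becomes $v\sqcup w$.
- For $\mathsf{st}(x,d)$, it picks a timestamp $t>v(x)$ not yet used on $x$. Its view becomes $v'=v[x\mapsto t]$, and it adds the message $(x,d,v')$.
- For $\mathsf{cas}(x,d,d')$, it performs $\mathsf{ld}(x,d)$ and $\mathsf{st}(x,d')$ in one step. The timestamp stored must be the timestamp loaded plus one.

Below, "load" and "store" include the two halves of a CAS. Note that every entry $v(x)$ of a view in a run is the timestamp of an existing message on $x$.

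For the upper bounds we assume that only distinguished threads contain assertions. To arrange this, let the environment store 1 to a new variable instead of failing. Then add a loop-free distinguished thread that fails after loading this value.

## 3 A Semantics with Calls

In this section the environment is CAS-free and the distinguished threads are arbitrary.

### 3.1 Abstract Runs

The abstract memory holds only initial messages and messages of distinguished threads. For each variable $x$ we reserve a set $G_x$ of positive timestamps, the *gaps*, for the environment. Given the gaps and a memory $M$, four rules define inductively when a label is *enabled at* a view $v$.

- **(Skip)** $\varepsilon$ is enabled at $v$.
- **(Gap)** $\mathsf{st}(x,d)$ is enabled at $v$ if $v(x)\in G_x$.
- **(Mem)** $\mathsf{ld}(x,d)$ is enabled at $v$ if $M$ contains some $(x,d,w)$ with $w\le v$ and $w(x)=v(x)$.
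- **(Call)** $\mathsf{ld}(x,d)$ is enabled at $v$ if $v(x)\in G_x$, the environment program has a path labelled $a_1\cdots a_k\,\mathsf{st}(x,d)$ from its initial state, and there are views $v_1\le\dots\le v_k\le v$ such that each $a_i$ is enabled at $v_i$.

A *derivation* is a finite tree of rule applications. The children of a (Call) node are its $k$ *premises* "$a_i$ is enabled at $v_i$". Derivations stay valid when $M$ grows.

An *abstract run* consists of a choice of gaps and a sequence of transitions of distinguished threads, each annotated with a view. The transitions of each thread form a path from its initial state, and the memory starts with the initial messages. Consider a step with view $v$ by a thread whose previous view is $u$ (initially $\mathbf 0$). We require $u\le v$ and the following, relative to the current memory.

- For $\mathsf{ld}(x,d)$, the label is enabled at $v$.
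- For $\mathsf{st}(x,d)$, we have $u(x)<v(x)$, and $v(x)$ is *free*: it is neither in $G_x$ nor the timestamp of a message on $x$. The step adds $(x,d,v)$ to the memory.
- For $\mathsf{cas}(x,d,d')$, the label $\mathsf{ld}(x,d)$ is enabled at $v^-=v[x\mapsto v(x)-1]$. The step also has the conditions and the effect of $\mathsf{st}(x,d')$. In particular, $u\le v^-$.

**Example.** Let one distinguished thread run $\mathsf{st}(x,1);\mathsf{cas}(x,1,2)$, and let the environment run $\mathsf{st}(x,3)$. Under RA, nobody can read $1,3,2$ in this order, since the messages for 1 and 2 are adjacent. The condition $v(x)\in G_x$ in (Call) excludes this sequence. The simplified rules as printed in [6] admit it, because their loads do not consult the set of blocked timestamps.

### 3.2 Soundness and Completeness

**Theorem 2.** *A sequence of $T$ transitions of distinguished threads is the projection of an RA run if and only if it underlies an abstract run. In that case, all gaps and view entries can be chosen to be at most $2T+1$.*

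*Proof.* **From RA to abstract runs.** For each $x$, sort the messages on $x$ in the final memory by timestamp and split them into blocks. Each initial or distinguished message is a block of its own, and each maximal stretch of environment messages is one block. Number the blocks from 0, and let $G_x$ consist of the numbers of the environment blocks. All numbers are at most $2T+1$.

Replacing timestamps by block numbers is a monotone map on views. Apply it to the initial and distinguished messages, and annotate every step with the image of its thread's view after the step.

By induction along the run, every environment step and every load is enabled at its annotation. Silent steps use (Skip), and environment stores use (Gap). A load of $(x,d,w)$ results in a view $v$ with $w\le v$ and $w(x)=v(x)$. So (Mem) applies if the message is initial or distinguished. Otherwise (Call) applies, with the earlier steps of the writer as premises.

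A distinguished store has a block of its own, so its timestamp is free and exceeds the previous view. For a CAS, this block directly follows the block of the message loaded. Hence the distinguished steps form an abstract run.

**From abstract to RA runs.** We build a *concrete* run with rational timestamps, in which no timestamp ever lies between the two timestamps of a CAS. Replacing the timestamps on each variable by their ranks then gives an RA run. We maintain two invariants.

1. The concrete view of each distinguished thread is at most its abstract view.
2. Each abstract message $(x,d,w)$ has a concrete counterpart $(x,d,w')$ with $w'\le w$ and $w'(x)=w(x)$.

Distinguished stores keep their abstract timestamps. An environment store in the gap $t$, executed as the $j$-th concrete step, gets the timestamp
$$t-\frac1{j+1}.$$
The one exception, made for CAS below, uses $t-\frac12$ for some $t$ that is not a gap. So for a gap $t$, the interval $(t-1,t]$ is filled in increasing order. This gives:

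$(\ast)$ *The timestamp of a new store in the gap $t$ exceeds all timestamps $\le t$ in use on its variable.*

*Claim.* Let $a$ be enabled at $v$. Let $\theta$ be a thread with concrete view at most $v$ and an outgoing transition labelled $a$, where $\theta$ is an environment thread if $a$ is a store. Then, after some steps of fresh environment threads, $\theta$ can take this transition and keep its view at most $v$.

We prove the claim by induction on the derivation. (Skip) is trivial, (Gap) follows from $(\ast)$, and (Mem) follows from invariant 2. For (Call), start a fresh environment thread. By induction it executes $a_1,\dots,a_k$, with view at most $v_i$ after $a_i$. It then stores $d$ to $x$ in the gap $v(x)$. By $(\ast)$ this store is legal and $\theta$ can load the new message, whose view is at most $v$. This proves the claim.

Now simulate the abstract steps in order. The claim handles silent steps and plain loads. A store is legal by invariant 1 and because its timestamp is free.

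For a CAS at $v$, put $t=v(x)$ and apply the claim to its load at $v^-$. If this load uses (Call), give the final store of the called thread the timestamp $t-\frac12$ instead. This timestamp is unused, and it exceeds the $x$-entries of both threads' views, which are at most $t-1$. The CAS thus loads at $t-1$ or $t-\frac12$ and stores at $t$. Nothing is ever stored in between, because $t$ is not a gap and is written only once. Every step preserves both invariants. ∎

## 4 Safety Verification with Loop-Free Threads

**Theorem 3.** *Safety verification for $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1(\mathsf{acyc})\parallel\dots\parallel\mathsf{dis}_n(\mathsf{acyc})$ is in PSPACE.*

Let $Q$ be the set of local states of the environment program, and let $K=|\mathsf{Var}|\cdot|\mathsf{Dom}|$. A derivation is *small* if every node has fewer than $|Q|$ children and every branch has at most $K$ (Call) nodes. A small derivation has at most $|Q|^K$ nodes, which is exponential.

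**Lemma 4.** *Every label enabled at a view has a small derivation at that view.*

*Proof.* Take a derivation with the fewest nodes. In a (Call) node, the path $a_1\cdots a_k$ repeats no state, since otherwise we could delete the loop and its premises. So $k<|Q|$.

Suppose a (Call) node for $\mathsf{ld}(x,d)$ at $v$ has a proper descendant that is a (Call) node for the same label, at $v'$. Then $v'\le v$. So the path and premises of the descendant also justify the ancestor, which contradicts minimality. Hence the (Call) nodes on a branch have distinct pairs $(x,d)$. ∎

*Proof of Theorem 3.* The distinguished threads take polynomially many steps. By Theorem 2, it suffices to guess an abstract run of polynomial size that reaches a violation, and to check that its loads are enabled.

The rules (Skip), (Gap) and (Mem) are checked directly. To check (Call) at $v$, test $v(x)\in G_x$ and guess the path and its views one step at a time. Keep only the current state and view, and check each premise recursively. Reject if more than $K$ calls are nested. By Lemma 4, this limit loses nothing.

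Every stack frame has polynomial size. So the problem is in NPSPACE, which equals PSPACE [11]. ∎

## 5 Safety Verification with a Leader

**Theorem 5.** *Safety verification for $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1(\mathsf{acyc})\parallel\dots\parallel\mathsf{dis}_n(\mathsf{acyc})\parallel\mathsf{ldr}$ is in NEXPTIME.*

**Lemma 6.** *A shortest abstract run that reaches a violation has at most exponential length.*

The theorem follows from the lemma. Guess such a run, with timestamps bounded as in Theorem 2, and guess a small derivation for each load. This certificate has exponential size and can be checked in exponential time. In the rest of the section we fix a shortest run and prove Lemma 6.

### 5.1 Pinned Timestamps

Fix a small derivation for each load of a loop-free thread. For each pair $(x,d)$, also fix one for the leader's first load of $(x,d)$ at a gap, if there is one. That derivation ends in (Call), since no abstract message lies on a gap. Later loads of $(x,d)$ by the leader at a gap reuse its premises, which is valid because the memory and the leader's view only grow. All other loads of the leader use (Mem).

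Call $t$ *pinned for $x$* if $t=v(x)$, where $v$ is the view of a node in a fixed derivation or of a step of a loop-free thread. We fixed polynomially many small derivations, so at most exponentially many timestamps are pinned.

A leader step from view $u$ to view $v$ is *critical* if, for some $x$, the interval $(u(x),v(x)]$ contains a timestamp pinned for $x$. The leader passes each timestamp at most once, so at most exponentially many steps are critical.

### 5.2 Short Witnesses

Just after a leader step with view $u$, the leader's *profile* consists of

- its local state,
- the set of variables $x$ with $u(x)\in G_x$, and
- the set of loads that (Mem) currently enables at $u$.

There are at most exponentially many profiles. It therefore suffices to show that no profile repeats without a critical step in between.

Suppose one does, at two moments with views $u\le u'$. Then $I_x=(u(x),u'(x)]$ contains no timestamp pinned for $x$. Contract these intervals by
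$$h_x(t)=|\{1,\dots,t\}\setminus I_x|.$$
The induced map $h$ on views is monotone and satisfies $h(u)=h(u')$. Moreover,
$$h_x(t)=h_x(t-1)+1\qquad\text{for all positive }t\notin I_x.\tag{1}$$
In particular, $h_x$ is injective outside $I_x$.

Delete the leader's steps between the two moments. Apply $h$ to all remaining views, including those in derivations, and take $h_x(G_x\setminus I_x)$ as the new gaps. Each thread still follows a path to the same final state, and all relations $\le$ and $=$ between view entries survive. We check the other conditions on an abstract run.

*Stores.* Every deleted store on $x$ has its timestamp in $I_x$. No remaining store does: its timestamp is pinned, or at most $u(x)$, or greater than $u'(x)$. By injectivity and (1), each remaining store is still free and strictly increases its thread's view on $x$. For a CAS, (1) also gives $h(v^-)=h(v)^-$.

*Derivations.* A rule applied to $x$ at a view $v$ with $v(x)\notin I_x$ keeps its gap or its message. This covers all nodes of the fixed derivations. The only case left is a load $\mathsf{ld}(x,d)$ of the leader after the cut, at a view $v\ge u'$ with $v(x)=u'(x)\in I_x$.

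- If it uses (Call), then $u'(x)$ is a gap. The profiles agree, so $u(x)$ is a gap too. Hence $h_x(v(x))=h_x(u(x))$ is a new gap.
- If it uses (Mem), its message has a timestamp in $I_x$ and so was written by a deleted step. That message has view at most $u'$, so $\mathsf{ld}(x,d)$ belongs to the second profile, and hence to the first. Thus a message $(x,d,w)$ with $w\le u$ and $w(x)=u(x)$ exists before the cut. Its image enables the load at $h(v)$.

We have obtained a shorter abstract run that reaches a violation. This contradiction proves Lemma 6. ∎

## 6 Lower Bounds I: PSPACE-Hardness of env(nocas, acyc)

As in [6], programs *without registers* are built from stores of constants and loads that expect a constant. We write these instructions as $\mathsf{st}(x,d)$ and $\mathsf{ld}(x,d)$, and use $\oplus$ for nondeterministic choice.

We reduce from the PSPACE-complete problem QBF [12]: given $\mathsf Q_1y_1\cdots\mathsf Q_my_m\,\varphi$ with $\varphi$ in conjunctive normal form (CNF), decide whether it is true.

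### 6.1 The Construction

For each literal $\ell$, take a shared variable $s_\ell$ and put
$$\mathsf{kill}(\ell)=\mathsf{st}(s_\ell,1),\qquad \mathsf{test}(\ell)=\mathsf{ld}(s_\ell,0).$$
Call $\ell$ *alive* in a view $v$ if $v(s_\ell)=0$. An assignment, seen as a set of literals, is alive if all its literals are.

Only the initial message on $s_\ell$ has value 0. So $\mathsf{test}(\ell)$ succeeds exactly when $\ell$ is alive, and it leaves the view unchanged. After any load, a literal is alive exactly when it was alive in both the thread and the message.

The program $\mathsf{Leaf}$ executes $\mathsf{kill}(y)\oplus\mathsf{kill}(\neg y)$ for each Boolean variable $y$. It then tests a nondeterministically chosen literal of each clause of $\varphi$. A fresh thread that finishes $\mathsf{Leaf}$ has exactly one total assignment alive, and the possible outcomes are the models of $\varphi$.

Put $C_m=\mathsf{Leaf}$. With new shared variables $f_\ell$, the *flags*, define for $1\le i\le m$
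$$
C_{i-1}=\begin{cases}\mathsf{ld}(f_{y_i},1)\,;\,\mathsf{ld}(f_{\neg y_i},1)&\text{if }\mathsf Q_i=\forall,\\ \mathsf{ld}(f_{y_i},1)\oplus\mathsf{ld}(f_{\neg y_i},1)&\text{if }\mathsf Q_i=\exists,\end{cases}
\qquad
R_i=C_i\,;\bigoplus_{\ell\in\{y_i,\neg y_i\}}\big(\mathsf{test}(\ell)\,;\,\mathsf{st}(f_\ell,1)\big).
$$
The environment program is $(C_0\,;\,\mathsf{assert\ false})\oplus R_1\oplus\dots\oplus R_m$.

### 6.2 Correctness of the Construction

For use in Section 7, we allow $C_m$ to continue after $\mathsf{Leaf}$ with further loads. We also let the environment start from any fixed memory whose views are zero on all variables $s_\ell$ and $f_\ell$.

An assignment $\alpha$ to $y_1,\dots,y_i$ *passes* if, in some run of the environment from this memory, a thread finishes $C_i$ with $\alpha$ alive.

**Lemma 7.** *The environment can reach a violation if and only if*
$$\mathsf Q_1y_1\cdots\mathsf Q_my_m:\ \text{the assignment }(y_1,\dots,y_m)\text{ passes}.$$

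*Proof.* Let $\alpha$ assign $y_1,\dots,y_{i-1}$, and let $\ell\in\{y_i,\neg y_i\}$. By the definition of $R_i$, a message $(f_\ell,1,w)$ with $\alpha$ alive in $w$ can be generated exactly when $\alpha\cup\{\ell\}$ passes.

If this holds for both literals, one run generates both messages. To see this, concatenate the two runs on disjoint threads, adding a large constant to the second run's positive timestamps on the variables the environment writes.

A thread finishes $C_{i-1}$ with $\alpha$ alive exactly when $\alpha$ is alive in every message it loaded. So $\alpha$ passes if and only if both of its extensions pass (for $\mathsf Q_i=\forall$), or at least one does (for $\mathsf Q_i=\exists$). A violation is reachable exactly when the empty assignment passes, and the lemma follows by induction. ∎

With $C_m=\mathsf{Leaf}$ and the initial memory, a total assignment passes exactly when it satisfies $\varphi$. This proves:

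**Theorem 8.** *Safety verification for $\mathsf{env}(\mathsf{nocas},\mathsf{acyc})$ is PSPACE-hard, even without registers and with 1 as the only stored value.*

## 7 Lower Bounds II: NEXPTIME-Hardness of env(nocas, acyc) ∥ ldr(nocas)

An instance of DQBF consists of a CNF formula $\varphi$ over $y_1,\dots,y_m,z_1,\dots,z_r$ and sets $Y_1,\dots,Y_r\subseteq\{y_1,\dots,y_m\}$. It is *true* if there are functions $F_j:\{0,1\}^{Y_j}\to\{0,1\}$ such that every assignment $\alpha$ to the $y_i$, extended by $z_j=F_j(\alpha|_{Y_j})$, satisfies $\varphi$. Deciding truth is NEXPTIME-complete [10]. (CNF is no restriction, since subformulas can be named by further variables $z_j$ that depend on all $y_i$.)

The leader will publish the tables of the $F_j$, and the environment will check them with the gadget of Section 6. The data domain is $\{0,1,\dots,m,\mathsf f,\mathsf t\}$, where $\mathsf f$ and $\mathsf t$ stand for the two function values.

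### 7.1 The Construction

**Tables and queries.** We use the binary search pattern of [6]. Encode a Boolean function $F(b_1,\dots,b_k)$ by a word $W(F)$. For $k=0$ this word is the value of $F$, and otherwise
$$W(F)=W(F|_{b_k=0})\cdot k\cdot W(F|_{b_k=1}).$$
The *query* for an argument $b$ and a value $c\in\{\mathsf f,\mathsf t\}$ is the word $A_k$, where
$$A_0=c,\qquad A_i=\begin{cases}i\cdot A_{i-1}&\text{if }b_i=1,\\ A_{i-1}\cdot i&\text{if }b_i=0.\end{cases}$$
The letter $k$ occurs only once in $W(F)$, so it confines $A_{k-1}$ to the half selected by $b_k$. By induction on $k$,
$$A_k\text{ is a subsequence of }W(F)\iff F(b)=c.\tag{2}$$

**The leader.** For $j=1,\dots,r$ in turn, the leader stores the letters of $W(F_j)$ to a variable $g_j$, for a function $F_j$ of its choice. It uses a binary counter with $|Y_j|$ bits, initially zero, in which bit 1 is least significant. It first stores $\mathsf f$ or $\mathsf t$. Unless all bits are 1, it then increments the counter, stores the position of the bit that became 1, and repeats.

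The counter bits are shared variables that no other thread accesses, so the leader always reads their latest values. This program has polynomial size and needs neither registers nor CAS.

**The environment.** Fix $j$, write $Y_j=\{p_1,\dots,p_k\}$, and define
$$
\begin{aligned}
\mathsf{on}(\ell,d)&=\big(\mathsf{test}(\ell)\,;\,\mathsf{ld}(g_j,d)\big)\oplus\mathsf{test}(\neg\ell),\\
L_0&=\mathsf{on}(z_j,\mathsf t)\,;\,\mathsf{on}(\neg z_j,\mathsf f),\\
L_i&=\mathsf{on}(p_i,i)\,;\,L_{i-1}\,;\,\mathsf{on}(\neg p_i,i).
\end{aligned}
$$
Put $\mathsf{Look}_j=L_k$. A thread with exactly one total assignment alive uses this code to load from $g_j$ the query given by its values of $Y_j$ and $z_j$. The environment program is that of Section 6, with all quantifiers universal and
$$C_m=\mathsf{Leaf}\,;\,\mathsf{Look}_1\,;\dots;\,\mathsf{Look}_r.$$
Here $\mathsf{Leaf}$ chooses values for both the $y_i$ and the $z_j$.

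### 7.2 Correctness of the Construction

The leader accesses no variable that the environment writes, and additional leader messages disable no environment step. So we may assume that the leader runs first and to completion. This fixes $F_1,\dots,F_r$ and a memory to which Lemma 7 applies. The leader's messages kill no literal.

A thread entering $\mathsf{Look}_j$ has view 0 on $g_j$, because the leader wrote the earlier tables before touching $g_j$. The timestamps on $g_j$ follow the order of $W(F_j)$, and the letters of a query are distinct and nonzero. So $\mathsf{Look}_j$ can finish exactly when its query is a subsequence of $W(F_j)$.

By (2), an assignment $\alpha$ to $y_1,\dots,y_m$ therefore passes exactly when its extension by $z_j=F_j(\alpha|_{Y_j})$ satisfies $\varphi$. By Lemma 7, some choice of the leader leads to a violation if and only if the DQBF instance is true. This proves:

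**Theorem 9.** *Safety verification for $\mathsf{env}(\mathsf{nocas},\mathsf{acyc})\parallel\mathsf{ldr}(\mathsf{nocas})$ is NEXPTIME-hard, even without registers.*

## 8 Conclusion

Theorems 3, 5, 8 and 9 together prove Theorem 1. The upper bounds hold even when $n$ is part of the input. Both come from one fact: a CAS-free environment acts as a recursive procedure, and no call needs a nested call for the same variable and value. The two settings differ in how many steps of the distinguished threads must be guessed, polynomially many without a leader and exponentially many with one.
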